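# Computing on Quantum Shared Secrets with an Optimal Number of Qubits per Gate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum secret can be shared so that the players can compute on it without reconstructing it. In the known schemes, every $T$ gate consumes a fully encoded ancilla. This ancilla has at least $n$ qubits for a threshold structure on $n$ players, and it may be exponentially large in general. We first show that $O(\tau^*)$ qubits per gate, summed over all players, are enough for every quantum access structure. Here $\tau^*$ is the fractional covering number of the structure, which is less than 2 for threshold structures and never exceeds $\sqrt n$. Secondly, we prove a matching lower bound for stabilizer-type schemes on all nontrivial maximal structures. The bound allows unlimited classical communication and arbitrary pre-shared states, so for these structures the ancillas cannot be recycled or produced on demand. A linear lower bound also holds for every code that corrects one erasure.

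## 1 Introduction

Secret sharing [1, 2] distributes a secret so that the authorized sets of players can recover it and the other sets learn nothing. A quantum state can be shared in this way whenever no two authorized sets are disjoint [3, 4, 5].

A further task is to compute on the state while it stays shared. Ouyang, Tan, Zhao and Fitzsimons [6] did this for the $(n,n)$ structure. Bassirian, Boreiri and Karimipour [7] extended it to every quantum access structure by concatenating the 7-qubit code. In both works Clifford gates are transversal, and each $T$ gate consumes an encoded magic state supplied by the dealer. If sharing one qubit takes $s$ qubits, a computation with $m$ qubits and $t$ $T$ gates therefore takes $(m+t)s$ qubits. Later protocols for multiparty quantum computation [8, 9], which also protect correctness, still encode an ancilla across all players for each non-transversal gate.

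Two questions are left open in [7]. Can the schemes be made smaller? Can the players produce the ancillas on demand?

We determine the cost up to a constant factor. Divide the computation into $d$ stages of at most $m$ $T$ gates each, and require every authorized set to be able to recover the current state after each stage. For stabilizer-type schemes, on any maximal structure in which no single player is authorized, we show for $m\ge\max(n,7)$ that the least number of qubits handed out by the dealer is

$$\Theta(\sigma_m+\tau^*md). \tag{1}$$

Here $\sigma_m$ is the cost of merely storing $m$ qubits, and the constants are absolute. The upper bound holds for all access structures, with perfect privacy against arbitrary deviations. For threshold structures it lowers the cost of a gate from at least $n$ qubits to a constant. For general structures it lowers a possibly exponential cost to $O(\sqrt n)$. A variant keeps the transversal Clifford gates of [7] and allows recovery after every gate.

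As in hybrid secret sharing [10, 11], we count qubits and treat classical data as free. Our dealer also supplies fresh classical shares for each stage, and their size does depend on the access structure.

The construction uses coherent teleportation [12], information dispersal [13, 14], and the standard evaluation of gates on encrypted qubits with preprocessing [15, 16, 17]. The new observation is that every logical gate can be confined to the teleportation outcome. That outcome only has to be dispersed like a classical string, and the large shares are never touched.

Known obstructions to universal gates concern transversal operations [18, 19], which allow neither communication nor auxiliary entanglement. Known bounds on repairing distributed codes use Schmidt ranks [20], which a logical gate need not change. We use instead the hardness of the inner product function [21, 22]. The proof combines measurement compression [23, 24], transcript guessing as in [25], and a Fourier argument as in [26].

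Section 2 fixes the model. Section 3 constructs the sharing and Section 4 shows how to compute on it. Section 5 proves the lower bounds, and Section 6 concludes.

## 2 Preliminaries

Logarithms are to base 2, and $\mathsf H$ denotes Shannon or von Neumann entropy. We write $|\Phi\rangle$ for $m$ Bell pairs and $S=T^2=\mathrm{diag}(1,i)$. An *additive sharing* of a string is a uniformly random way of writing it as a sum modulo 2 of $n$ strings, one for each player.

**Definition 1.** A **quantum access structure** $\mathcal A$ is a nonempty monotone family of subsets of $\{1,\dots,n\}$, any two of which intersect. It is **maximal** if it contains one set from each complementary pair. It is **splittable** if every minimal authorized set is a disjoint union $A\cup B$ such that the complements of $A$ and of $B$ are authorized.

Every maximal structure in which no single player is authorized is splittable: any division into two nonempty parts works. The $(k,n)$ threshold structures with $n/2<k\le 2n/3$ are also splittable, by a balanced division.

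**Definition 2.** The **fractional covering number** of $\mathcal A$ is

$$\tau^*=\min\Big\{\sum_i w_i:\ w_i\ge0,\ \ \sum_{i\in W}w_i\ge1\ \text{ for all }W\in\mathcal A\Big\}.$$

**Example 1.** For the $(k,n)$ structure, $\tau^*=n/k<2$.

In general, let $k$ be the size of a smallest authorized set. Giving weight 1 to its members is feasible, since it meets every authorized set. Giving weight $1/k$ to everybody is also feasible. Hence

$$1\le\tau^*\le\min(k,n/k)\le\sqrt n .$$

This is nearly attained. If all lines of a projective plane of order $q$ are authorized, summing their constraints gives $\tau^*\ge n/(q+1)>\sqrt n-1$.

**Definition 3.** A **stage** is a Clifford+$T$ circuit on $m$ qubits with at most $m$ $T$ gates. In a **scheme for $d$ stages**, a dealer receives an $m$-qubit secret and hands out $Q$ qubits together with any classical data. The players then evaluate $d$ publicly announced stages by local operations and classical communication (LOCC). The moments after dealing and after each stage are called **checkpoints**. We require:

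- **Recovery.** At every checkpoint of an honest run, each authorized set can recover the current state exactly.
- **Privacy.** The final state of an unauthorized coalition is independent of the secret, whatever its members do, even if they hear all messages.

All protocols are finite and use finite-dimensional systems, but there is no bound on their rounds, messages or local memory. A circuit with $t$ $T$ gates can be cut into $\lceil t/m\rceil$ stages.

Some restriction on decoding is needed, since otherwise the players could write down the circuit and leave it to the decoder. To state it, let the secret be half of $|\Phi\rangle$, with the other half in a reference system $R$. At each checkpoint, change the basis of $R$ so that a correct decoder again produces $|\Phi\rangle$.

**Definition 4.** A scheme is of **stabilizer type** if the following holds at every checkpoint, for each value of all the classical data. For every authorized $W$ and every logical qubit $j$, there are Pauli operators $\overline X_j,\overline Z_j$ on the qubits of $W$ that act on the joint state as $X_{R_j},Z_{R_j}$ do. We write $\sigma_m$ for the least $Q$ among stabilizer-type encodings of $m$ qubits that satisfy recovery, with no stages and no privacy requirement.

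The code may change between checkpoints, and the auxiliary states and local operations are arbitrary. By the cleaning lemma [27], the schemes of [6, 7] are of stabilizer type.

**Remark.** A binary linear classical scheme for $\mathcal A$ with total size $\ell$ gives $\sigma_m\le m\ell$, by superposing all sharings of a bit [3, 5]. For threshold structures and $m\ge n$, Shamir's scheme over $\mathbb F_{2^m}$ gives $\sigma_m\le nm$ in the same way.

## 3 Quantum state sharing using a coherent Pauli frame

### 3.1 Dispersing a classical string

**Lemma 1.** *If $m\ge n$, there is a binary $\Lambda\times2m$ matrix $E$ with $\Lambda\le4\tau^*m$, whose rows are divided among the players, such that the rows of each authorized set have rank $2m$.*

*Proof.* Take optimal weights and give player $i$ a total of $\lceil w_i(2m+n)\rceil$ independent random rows. An authorized set has at least $2m+n$ rows. They annihilate some nonzero vector with probability less than $2^{-n}$. There are fewer than $2^n$ authorized sets, so some choice works for all of them. Finally,

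$$\Lambda\le\tau^*(2m+n)+n\le4\tau^*m.\qquad\square$$

### 3.2 The encoding

For $a=(a',a'')\in\mathbb F_2^{2m}$, put $P_a=Z^{a'}X^{a''}$ and $|\Phi_a\rangle=(P_a\otimes I)|\Phi\rangle$. Let the secret $|\psi\rangle$ be in a register $L$, and prepare $|\Phi\rangle$ on two further registers $M,M'$. The teleportation identity reads

$$|\psi\rangle_L|\Phi\rangle_{MM'}=2^{-m}\sum_a|\Phi_a\rangle_{LM}\otimes P_a^\dagger|\psi\rangle_{M'}. \tag{2}$$

Let $U$ be a Clifford circuit on $L$, $M$ and $\Lambda-2m$ blank qubits that maps $|\Phi_a\rangle|0\rangle$ to $|Ea\rangle$. It is a Bell-basis rotation followed by CNOT gates. We call its output the **frame** $F$. Applying $U$ to (2) gives

$$2^{-m}\sum_a|Ea\rangle_F\otimes P_a^\dagger|\psi\rangle_{M'}. \tag{3}$$

The dealer prepares (3) and distributes it as follows.

1. He encodes $M'$ with a stabilizer-type encoding of $\sigma_m$ qubits. We call these shares the **store**.
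2. He encrypts $F$ with $X^rZ^u$, for uniformly random $r,u\in\mathbb F_2^\Lambda$, and gives each qubit to the owner of the corresponding row of $E$.
3. He shares $r$ and $u$ additively. Independently, he shares $r$ with a perfect classical scheme for $\mathcal A$.

An authorized set $W$ first reconstructs $r$. It measures its part of $F$ in the computational basis and obtains its coordinates of $Ea+r$. These determine $a$ by Lemma 1. It then decodes the store and applies $P_a$. The key $u$ only contributes a phase to each term of (3), so recovery is exact.

Each bit of $a$ is a parity of the frame qubits of $W$, up to a constant determined by $r$. A logical Pauli operator is therefore the corresponding operator of the store, multiplied by a signed product of $Z$ operators on the frame. Hence the encoding is of stabilizer type.

Equation (2) also shows why this encoding is useful. To replace $|\psi\rangle$ by $G|\psi\rangle$ in (3), it suffices to apply

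$$\widetilde G=U(G\otimes I)U^\dagger \tag{4}$$

to the frame. This circuit has the same number of $T$ gates as $G$, and it does not act on the store.

## 4 Computing on shared secrets

**Theorem 1.** *For every quantum access structure, every $m\ge n$ and every $d\ge1$, there is a stabilizer-type scheme for $d$ stages with*

$$Q\le\sigma_m+21\,\tau^*md.$$

*The dealer need not know the circuits.*

### 4.1 Evaluating a stage

Call player 1 the leader. For each stage, the dealer supplies the following, all independently.

- For each frame qubit, two Bell pairs between its owner and the leader.
- $m$ ancillas $S^bZ^v|+\rangle$ for the leader. Each has its own random bits $b,v$, which are shared additively.
- A new random key $r'\in\mathbb F_2^\Lambda$, shared both additively and according to $\mathcal A$.

Throughout the stage, each frame qubit is encrypted by some $X^xZ^z$, and player $i$ holds additive shares $x_i,z_i$ of the key.

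**Step 1.** Every player teleports his frame qubits to the leader. He adds the measurement outcomes to his own key shares and announces nothing.

**Step 2.** The leader evaluates the circuit (4). A Clifford gate changes the key linearly, so each player updates his shares locally. A $T$ gate is evaluated as follows.

- (a) The leader applies $T$. He applies a CNOT from the qubit to a new ancilla, measures the ancilla, and announces the outcome $w$.
- (b) Each player announces $x_i\oplus b_i$, so that everybody learns $\delta=x\oplus b$. The leader applies $S^{-\delta}$.
- (c) Each player adds $v_i+b_i(w+\delta+1)$ to $z_i$, modulo 2.

To verify this, note that $TX^xZ^z=S^xX^xZ^zT$ up to a phase. The measurement in (a) multiplies the basis state $|y\rangle$ by

$$i^{b(w\oplus y)}(-1)^{v(w\oplus y)},$$

so it applies $S^bZ^{v+bw}$ up to a phase. After (b), the unwanted factor is $S^{x+b-\delta}Z^{v+bw}$. As integers, $x+b-\delta=2xb$, and modulo 2 we have $xb=b(\delta+1)$. The factor is therefore $Z^{v+b(w+\delta+1)}$, which (c) absorbs into the key.

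**Step 3.** The leader teleports the frame qubits back. He adds the outcomes to his own key shares and announces nothing.

**Step 4.** Each player announces the sum of his share of the $X$ key and his share $r'_i$. The owners of the frame qubits apply $X$ wherever the sum of the announcements is 1. The $X$ key is now $r'$, and the players use the $r'_i$ as their new shares of it.

The players now hold the encoding of $G|\psi\rangle$ from Section 3.2, with the key $r'$ shared according to $\mathcal A$. Recovery and the stabilizer property therefore hold at every checkpoint.

A stage consumes $4\Lambda+m$ qubits, so

$$Q\le\sigma_m+\Lambda+d(4\Lambda+m)\le\sigma_m+21\,\tau^*md.$$

Its classical cost is one sharing of $\Lambda$ bits according to $\mathcal A$, and $O(\Lambda)$ further bits for each player.

#### 4.1.1 A note on security

Fix an unauthorized coalition with an arbitrary strategy. At least one player is honest. We replace the honest announcements by independent uniform bits, one step at a time, starting from the last step.

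When we treat a given step, all later honest announcements have already been replaced. Nothing that the honest players do afterwards can then affect the coalition, so we may trace out their systems just after this step. There are three cases.

*Step 4.* Each honest announcement is masked by $r'_i$. So far these strings have influenced only the sharing of $r'$ according to $\mathcal A$. The honest players never use those shares in the protocol. The coalition's shares are independent of $(r'_1,\dots,r'_n)$, because the coalition is unauthorized. The masks are thus uniform and independent of everything used so far.

*Step 2(b).* The honest bits $v_i$ have not yet been used. Averaging over them turns the ancilla into $I/2$, whatever the value of $b$. The honest bits $b_i$ are therefore uniform and independent of everything used so far, and they mask the announcements.

*Step 2(a), with an honest leader.* For the same reason, the ancilla is $I/2$ and is uncorrelated with the data and the coalition. So $w$ is uniform and independent of the coalition's state and of any reference system.

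None of the replacements changes the joint state of the coalition and the reference. After all of them, the coalition can generate its view from its initial shares alone.

Its initial classical data are independent of $(r,u)$. Averaging over $(r,u)$ makes the frame maximally mixed and uncorrelated with everything else. What remains is the store, which encodes a maximally mixed state by (2), together with auxiliary states that do not depend on the secret. This proves privacy and completes the proof of Theorem 1. $\square$

**Example 2.** For a threshold structure, Theorem 1 gives $Q\le nm+42md$. Sharing one magic state for each gate takes at least $nm+nmd$ qubits.

### 4.2 Computing gate by gate

The same idea gives a scheme with transversal Clifford gates and a checkpoint after every gate.

Choose $h$ players who together meet every authorized set. A smallest authorized set will do. Let $E$ give each of them a copy of $a$. Use the scheme of [7] as the store, and share $r$ bit by bit with a binary linear scheme.

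Each logical qubit now has its own $2h$ frame qubits. Running Section 4.1 on those qubits alone evaluates a $T$ gate with **$8h+1$ qubits**, however large the store is.

For a Clifford gate $G$, let $G^*$ be its complex conjugate. Applying $G$, $G^*$ and $G$ to $L$, $M$ and $M'$ respectively takes $|\psi\rangle|\Phi\rangle$ to $G|\psi\rangle|\Phi\rangle$. The operation on $M'$ is transversal by [7].

On $LM$, the operation maps $|\Phi_a\rangle$ to $|\Phi_{\pi a}\rangle$ times a phase, for an invertible linear map $\pi$. One of the $h$ players applies this Clifford operation, including the phase, to his copy of $a$. The others apply $|a\rangle\mapsto|\pi a\rangle$.

The new $r$ is linear in $r$, and the new $u$ is linear in $(r,u)$, so all classical shares are updated locally. No messages are sent, and the privacy proof is unchanged.

## 5 Limits on computing on shared secrets

Put

$$c_0=1-\log(1+2^{-1/2})>0.228 .$$

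The results of this section use only recovery. They therefore hold under any notion of privacy, and even if the dealer knows the circuits.

**Theorem 2.** *Let $\mathcal A$ be splittable. Every stabilizer-type scheme for $d$ stages has*

$$Q\ge\frac{c_0}{2}\,\tau^*d\,\Big\lfloor\frac m7\Big\rfloor .$$

Every such scheme also has $Q\ge\sigma_m$. For $m\ge\max(n,7)$ and $d\ge1$, the optimal $Q$ thus satisfies

$$\tfrac1{124}(\sigma_m+\tau^*md)\le Q\le\sigma_m+21\,\tau^*md,$$

which is (1).

### 5.1 The entropy cost of an inner product

The **product norm** of a bipartite operator is the least $\sum_p|c_p|$ over its decompositions $\sum_pc_p\,O_p\otimes O'_p$ with $\|O_p\|,\|O'_p\|\le1$. It is submultiplicative under tensor products. It equals 1 for a Pauli operator. For a contraction on $s$ qubits it is at most $2^s$, because the $4^s$ Pauli coefficients have Euclidean norm at most 1.

Consider three parties $A,B,C$ who share a pure state with a reference $R$. At each step of a protocol, one party applies an instrument with one Kraus operator per outcome and announces the outcome. The global state stays pure.

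We use the following form of Winter's theorem ([23]; see [24] for the version with instruments).

> **Measurement compression.** Let such an instrument act on $P$ in a pure state of $PP'$, and let $\chi$ be the expected decrease of $\mathsf H(P')$. For every $\eta>0$ and all large $K$, the holder of $K$ copies of $P$ can apply an instrument, depending on a shared random string, that produces a message of at most $K(\chi+\eta)$ bits. The message and the shared string determine $K$ outcomes. The joint state of these outcomes, the holder's output systems and the copies of $P'$ is within trace distance $\eta$ of the state produced by $K$ independent uses of the original instrument.

**Lemma 2.** *Suppose that measuring some qubits of $R$ gives independent uniform values $x_j,y_j\in\mathbb F_2^N$ and $o_j\in\mathbb F_2$, for $j=1,\dots,J$. The parties run a protocol. A joint measurement on $AB$, which may depend on the transcript, then gives bits $e_j$. Put $D_j=e_j+o_j+x_j\cdot y_j$ modulo 2. Assume that:*

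*(i) given $(x,y,o)$, the initial state of $AB$ is $(\mathcal E_{x,o}\otimes\mathcal F_y)(\omega)$, for a fixed bipartite state $\omega$ and local channels $\mathcal E_{x,o},\mathcal F_y$;*

*(ii) for each transcript and each $I\subseteq\{1,\dots,J\}$, the observable corresponding to $(-1)^{\sum_{j\in I}e_j}$ has product norm at most $\nu^{|I|}$.*

*Then the expected decrease $\Delta$ of $\mathsf H(A)+\mathsf H(B)+\mathsf H(C)$ satisfies*

$$\Delta\ge J-\mathsf H(D)-J\log\big(1+\nu\,2^{-N/2}\big). \tag{5}$$

*Proof.* We proceed in four steps.

*Entropy loss bounds information.* When a party acts, its entropy equals that of all the other systems, including $R$. Its expected decrease is therefore the quantity $\chi$ of the compression theorem. The entropies of the other two parties do not increase on average, by concavity. Hence the expected sum of $\chi$ over all steps is at most $\Delta$.

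*Compression.* Run $K$ copies of the protocol. At each step, group the copies according to their earlier transcripts and compress each group. With probability tending to one, the relative sizes of the groups approach the probabilities of those transcripts. We pad or truncate the message of each step to a fixed length.

There are finitely many steps and transcripts, and each simulated step is a channel, so the errors add. For every $\eta>0$ and large $K$, we obtain a simulation with error at most $1/4$ that broadcasts $\ell\le K(\Delta+\eta)$ bits.

In the original protocol, the $K$ copies of $D$ are independent and identically distributed. Let $\mathcal T$ be a typical set for them, with $|\mathcal T|\le2^{K(\mathsf H(D)+\eta)}$. In the simulation they lie in $\mathcal T$ with probability at least $1/2$.

*Guessing the messages.* Replace the broadcast messages by a public uniformly random string of $\ell$ bits. Each party applies the instruments prescribed by this guess and ignores its actual messages. The final measurements are also chosen according to the guess.

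On the event that all actual messages agree with the guess, the unnormalized state is $2^{-\ell}$ times the state of the simulation. In this new experiment, therefore,

$$\Pr[(D^{(1)},\dots,D^{(K)})\in\mathcal T]\ge2^{-\ell-1}. \tag{6}$$

*The bound without communication.* In the new experiment, $C$ has no influence on $RAB$ and can be ignored. Fix the public strings and measure $R$ first. Let $I$ be any subset of the $JK$ output positions.

By (ii), the observable for the parity of $e$ on $I$ has product norm at most $\nu^{|I|}$. Take one product term in its decomposition and pull it back through the local channels, including those in (i). Its expectation has the form $\langle\alpha_{x,o}|\beta_y\rangle$ with vectors of norm at most 1.

The matrix $\big((-1)^{x\cdot y}\big)$ on $q$-bit strings has operator norm $2^{q/2}$. Consequently, for vectors of norm at most 1,

$$\Big|\mathbb E_{x,y\in\mathbb F_2^q}(-1)^{x\cdot y}\langle\alpha_x|\beta_y\rangle\Big|\le2^{-q/2}.$$

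Apply this with $q=N|I|$, holding $o$ and the inputs outside $I$ fixed. With $\kappa=\nu2^{-N/2}$, we get

$$\big|\mathbb E(-1)^{\sum_ID}\big|\le\kappa^{|I|}.$$

By Fourier inversion, each value of the $JK$ bits of $D$ has probability at most

$$2^{-JK}\sum_I\kappa^{|I|}=\Big(\frac{1+\kappa}2\Big)^{JK}.$$

Comparing with (6) gives

$$2^{-K(\Delta+\eta)-1}\le2^{K(\mathsf H(D)+\eta)}\Big(\frac{1+\kappa}2\Big)^{JK}.$$

Let $K\to\infty$ and then $\eta\to0$. $\square$

### 5.2 Stabilizer-type schemes

*Proof of Theorem 2.* Share half of $|\Phi\rangle$. Write the dealer's output as a mixture of pure states, and make the choice of pure state public. Also make public all classical data, coins and measurement outcomes, and let the players keep everything they would have discarded.

This does not change what the players do. Recovery and the relations of Definition 4 hold with certainty, so they remain valid under this conditioning. The global state $|\Psi\rangle$ at each checkpoint is now pure.

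Fix a minimal authorized set $W$, split it as $A\cup B$, and let $C$ be its complement. Then $A\cup B$, $A\cup C$ and $B\cup C$ are all authorized. Regard $A,B,C$ as three parties.

Let every stage consist of $J=\lfloor m/7\rfloor$ disjoint Toffoli gates,

$$(x_j,y_j,o_j)\mapsto(x_j,y_j,o_j+x_jy_j).$$

Each has a standard circuit with seven $T$ gates, so this is a valid stage. We apply Lemma 2 to one stage, conditioned on any earlier history.

For each qubit $x_j$ or $o_j$, choose $\overline X$ on $A\cup C$. For each qubit $y_j$, choose $\overline X$ on $B\cup C$. These operators satisfy

$$\overline X|\Psi\rangle=X_R|\Psi\rangle, \tag{7}$$

where $X_R$ acts on the corresponding reference qubit. The state conditioned on $(x,y,o)$ is thus obtained from the state conditioned on zero by applying the corresponding operators $\overline X$.

These are Pauli operators, so their factors on $C$ disappear when $C$ is traced out. What remains is an operation on $A$ depending on $(x,o)$ and an operation on $B$ depending on $y$. This is (i).

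At the end of the stage, measure the operators $\overline Z$ of the target qubits on $A\cup B$. They commute on the state, and being Pauli operators they commute exactly. Their products are Pauli operators, so (ii) holds with $\nu=1$. The outcomes are always correct, so $\mathsf H(D)=0$.

Lemma 2 with $N=1$ shows that every stage lowers the expected value of $\mathsf H(A)+\mathsf H(B)+\mathsf H(C)$ by at least $c_0J$.

Let $Q_i$ be the number of qubits dealt to player $i$, and put $Q_W=\sum_{i\in W}Q_i$. Initially $\mathsf H(A)+\mathsf H(B)\le Q_W$. Since $AB$ can recover $|\Phi\rangle$, data processing gives $\mathsf H(AB)-\mathsf H(RAB)\ge m$. Hence

$$\mathsf H(C)=\mathsf H(RAB)\le Q_W .$$

Entropies are nonnegative, so $2Q_W\ge c_0Jd$.

This holds for every minimal authorized set. For $J\ge1$, the weights $2Q_i/(c_0Jd)$ are therefore feasible in Definition 2, and $Q\ge c_0Jd\,\tau^*/2$. For $J=0$ there is nothing to prove. $\square$

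In particular, on a splittable structure, no LOCC procedure can supply the scheme of [7] with an unlimited number of magic states. The same is true of any other way of evaluating the gates on that code, including one that reuses a large entangled catalyst.

### 5.3 General codes

Lemma 2 also applies when the decoders are not Pauli measurements.

**Theorem 3.**

*(a) Let $\mathcal A$ be splittable. Suppose that at each checkpoint the logical qubits have disjoint blocks of at most $s$ physical qubits, and that each authorized set recovers a logical qubit from its part of the corresponding block. The blocks and decoders may depend on all the classical data. Then*

$$Q\ge\frac{c_0}{2}\,\tau^*d\,\Big\lfloor\frac m{14s+7}\Big\rfloor .$$

*(b) Let $V$ be any isometric encoding of a qubit into $n$ finite-dimensional shares that corrects the erasure of any one share. There are constants $c>0$ and $N$, depending only on $V$, with the following property. For every $t$, there is a sequence of $t$ Toffoli gates on $2N+1$ codewords such that any LOCC protocol returning the exact codewords after each gate needs at least $c\lfloor t/N\rfloor$ dealt qubits.*

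*Proof.* Purify the protocol as in Section 5.2.

(a) Put $N=2s+1$ and $J=\lfloor m/(7N)\rfloor$. Let each stage compute $J$ disjoint inner products $o_j\mapsto o_j+x_j\cdot y_j$, using $N$ Toffoli gates for each. Choose $A,B,C$ as before.

For a qubit of $x$ or $o$, pull the operator $X$ back through the decoder of $A\cup C$. This gives a Hermitian contraction $O$, acting within that block, with

$$\langle\Psi|O\otimes X_R|\Psi\rangle=1.$$

Hence $O|\Psi\rangle=X_R|\Psi\rangle$ and $O^2|\Psi\rangle=|\Psi\rangle$. Replacing each eigenvalue of $O$ by its sign, with $0$ replaced by $1$, gives a unitary $\overline X$ satisfying (7). Do the same for the qubits of $y$, using $B\cup C$.

These unitaries act on different blocks. In the state conditioned on zero, assign $C$'s parts of the $x$ and $o$ blocks to $A$, and $C$'s parts of the $y$ blocks to $B$. Trace out the rest of $C$ and of $R$, and call the result $\omega$. Each side can now apply its unitaries and discard the borrowed parts, which proves (i).

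Decoding and measuring the target blocks on $A\cup B$ gives (ii) with $\nu=2^s$, and $\mathsf H(D)=0$. Since $\nu2^{-N/2}=2^{-1/2}$, each stage costs at least $c_0J$. The rest of the proof of Theorem 2 is unchanged.

(b) Choose a maximal set $A$ of players on which $V|0\rangle$ and $V|1\rangle$ have the same reduced state. It is not the set of all players. Let $B$ be a single player outside $A$, and let $C$ be the remaining players.

The two codewords also agree on $B$, since the erasure of $B$ is correctable. By the unitary equivalence of purifications, $V|0\rangle$ can be mapped to $V|1\rangle$ by a unitary on $A\cup C$, and also by a unitary on $B\cup C$. At a checkpoint the codewords are in a pure state with $R$, and so are uncorrelated with the other systems. Condition (i) follows as in (a).

By the maximality of $A$, the two reduced states on $A\cup B$ have trace distance $\gamma>0$. The optimal measurement guesses a uniform logical bit with error probability $(1-\gamma)/2$. Apply it to the target block of one inner product, so that $J=1$. Then $\mathsf H(D)$ is a constant smaller than 1, and $\nu\le2^s$, where $s$ is the number of qubits in a codeword.

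For large enough $N$, the right side of (5) is a constant $c>0$. Repeat the inner product circuit $\lfloor t/N\rfloor$ times. The initial value of $\mathsf H(A)+\mathsf H(B)+\mathsf H(C)$ is at most the number of dealt qubits, which proves the claim. $\square$

## 6 Conclusion and Outlook

We have separated the quantum cost of storing a shared secret from the quantum cost of computing on it. Storage is paid for once. After that, a gate costs $O(\tau^*)$ qubits for every access structure. For stabilizer-type schemes on splittable structures, which include all nontrivial maximal structures, this is optimal up to an absolute constant.

Several limitations remain. Dishonest players learn nothing in our scheme, but they can corrupt the result, and recovery is guaranteed only at checkpoints. The classical shares still grow with the access structure and the number of stages. The lower bounds assume exact recovery, and Theorem 2 does not cover non-splittable structures such as $(n,n)$. It would be interesting to find the optimal cost for those structures, and to decide whether the dependence on the block size in Theorem 3(a) is necessary.
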